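\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Trop{{\rm Trop}}
\def\Gr{{\rm Gr}}
\def\wt{{\rm wt}}
\def\h{{\mathfrak h}}
\def\vn{{\mathfrak t}}
\def\cJ{{\mathcal J}}
\def\cT{{\mathcal T}}
\def\one{{\mathbf 1}}
\def\TX{{\Trop_{>0}X(k,n)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Low Weight and Universality in the Positive Tropical Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Early and Lam parametrized the integer points of the positive tropical Grassmannian $\Trop_{>0}\Gr(k,n)$, modulo lineality, by noncrossing tableaux. The number of columns of a tableau is the weight of the corresponding point. We study the cone in which this point lies.

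We prove the weight-two conjecture for all $k$ and $n$: the rays of weight two are in bijection with the pairs of $k$-subsets that are noncrossing but not weakly separated. Early and Lam had derived this from an integrality hypothesis. We show that the hypothesis is true in weight two and false in weight three, and we characterize the rays of weight three by the connectivity of a graph.

In unbounded weight there is no restriction on the cones. For every fixed $k\ge3$, each pointed rational polyhedral cone occurs, together with its lattice, for all large $n$. Moreover, the weight of a ray can be exponential in $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The positive tropical Grassmannian was defined by Speyer and Williams \cite{SW05}. Its cones index the regular subdivisions of the hypersimplex into positroid polytopes \cite{ALS,LPW,SW21}, and its rays index the coarsest nontrivial ones. We write $\TX$ for its quotient by the lineality space. When $k=2$, the rays are the diagonals of an $n$-gon and all cones are unimodular. When $k\ge3$ much less is known; tables of rays for $k=3$ and small $n$ can be found in \cite{EL2}.

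The main theorem of Early and Lam \cite{EL} is a bijection between the integer points of $\TX$ and the noncrossing tableaux of \cite{PPS,SSW}. It turns the number of columns into a linear function, the \emph{weight}. The bijection does not identify the cone containing a given point, except in weight one, where every point spans a ray. For weight two, Early \cite{E22b} conjectured a description of the rays. Early and Li \cite{ELi} proved the analogous statement for prime modules of quantum affine algebras. Early and Lam deduced the conjecture from the hypothesis that an integer point lying on no ray is always a sum of two nonzero integer points \cite[Hypothesis 7.4 and Proposition 7.5]{EL}.

\medskip
\noindent
{\bf Cones of low weight.}
We prove the weight-two conjecture unconditionally (Theorem~\ref{thm:two}), and we characterize the rays of weight three (Theorem~\ref{thm:three}). The integrality hypothesis is false, and three is the lowest weight in which it fails (Theorem~\ref{thm:fail}).

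These results come from one theorem that holds in every weight (Theorem~\ref{thm:squarefree}). The bounded complex of a positive tropical linear space of weight $r$ lies in a simplex of side $r$. If one of its vertices is a $0/1$ vector, then every deformation of the complex is determined by what it does to that vertex. The use of edge lengths to study deformations goes back to Shephard \cite{She}; see \cite{PP} for a recent account. Our proof follows a tropical line segment \cite{DS}, and uses the monotonicity known in economics as gross substitutes \cite{KC}.

\medskip
\noindent
{\bf Universality.}
For each $k\ge3$ we show that every pointed rational cone is a cone of $\TX$ when $n$ is large (Theorem~\ref{thm:universal}). So the hypothesis fails for every $k\geq3$, and any description of the cones in all weights must cover arbitrary rational cones. We encode linear equations by concurrent lines, in the tradition of von Staudt and Mn\"ev. The closest result that we know is due to Brandt, Jones, Lee and Ranganathan \cite{BJLR}, who encoded linear programs in incidence problems for tropical lines. Here we must also preserve total positivity and recover the cone and its lattice exactly.

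\subsection*{Structure of the paper}
Section~\ref{sec:main} contains the statements. Section~\ref{sec:deform} describes the cones of the fan as deformation cones, and Section~\ref{sec:transport} proves the transport lemma. Weights two and three are treated in Section~\ref{sec:low}, and universality in Section~\ref{sec:universal}.

\subsection*{Outlook}
We do not classify the rays of weight four or more. We also do not determine the smallest $n$ for which the integrality hypothesis fails.

\section{Main results}\label{sec:main}

Let $2\le k\le n-2$. Indices in $[n]$ are read cyclically. We put $e_I=\sum_{i\in I}e_i$ and $\one=e_{[n]}$, and we abbreviate $\sum_{i\in A}t_i$ to $t(A)$.

\subsection{The fan}
A vector $\pi\in\R^{\binom{[n]}k}$ assigns heights to the vertices $e_I$ of the hypersimplex $\Delta(k,n)$. Let $\hat\pi$ be the lower convex envelope of these heights, and $\Delta(\pi)$ the subdivision into its domains of linearity. We work modulo the lineality space, which consists of the restrictions of linear functions. A class is an \emph{integer point} if it has an integer representative. We use the following known characterizations.

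\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item \cite{ALS,LPW,SW21} The class of $\pi$ lies in $\TX$ if and only if all cells of $\Delta(\pi)$ are positroid polytopes.
\item \cite{LP} A polytope with vertices among the $e_I$ is a positroid polytope if and only if its edges have directions $e_i-e_j$ and it is cut out by integer bounds on the sums $x(A)$ over cyclic intervals $A$.
\end{enumerate}
\end{theorem}

For $\pi\in\TX$, let $C(\pi)$ be the set of $\pi'$ such that $\hat\pi'$ is affine on each cell of $\Delta(\pi)$. This is the cone of $\TX$ that has $\pi$ in its relative interior.

The hyperplanes $x(A)\in\Z$, for cyclic intervals $A$, triangulate $\Delta(k,n)$ into alcoves \cite{LP07}. By Theorem~\ref{thm:known}, $\hat\pi$ is affine on every alcove. So if $\pi=\pi'+\pi''$ with all three in $\TX$, then $\hat\pi=\hat\pi'+\hat\pi''$. A sum of two convex functions is affine on a cell only if both summands are, and therefore
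\begin{equation}\label{eq:summands}
\pi',\pi''\in C(\pi).
\end{equation}

\subsection{Noncrossing tableaux and weight}
Let $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$. They are \emph{weakly separated} if $e_I-e_J$ changes sign at most twice around the circle. They \emph{cross} if there are $a<b$ with $i_l=j_l$ for all $a<l<b$, and with $i_a<j_a<i_b<j_b$ or $j_a<i_a<j_b<i_b$. Weakly separated sets do not cross. A \emph{noncrossing tableau} is a multiset $\cJ$ of pairwise noncrossing $k$-subsets, none of which is a cyclic interval.

The planar basis vector $\h_J$ has $I$-th coordinate $\frac1n d(e_J,e_I)$, where $d$ counts the steps $e_i-e_{i+1}$ in a shortest path. Put
\[
\vn_J=\sum_{a=1}^{k-1}\ \sum_{s=j_a-a+1}^{j_{a+1}-a-1}e_{a,s}\in(\R^{n-k}/\R\one)^{k-1},\qquad \vn_\cJ=\sum_{J\in\cJ}\vn_J,
\]
and let $\Psi$ be the linear map with $\Psi(\h_J)=\vn_J$. With $C_i=\{i-k+1,\dots,i\}$ and $G_i=(C_i\setminus\{i\})\cup\{i+1\}$, the \emph{weight} is
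\[
\wt(\pi)=\sum_{i=1}^n(\pi_{C_i}-\pi_{G_i}).
\]
This is the PK weight of \cite{EL}, by \cite[Proposition 6.2]{EL}. The weight of a ray is the weight of its primitive integer generator.

\begin{theorem}[{\cite[Theorems 2.8, 2.17 and 3.2]{EL}, \cite{E22}}]\label{thm:EL}\
\begin{enumerate}
\item The map $\Psi$ is a bijection from $\TX$ to $(\R^{n-k}/\R\one)^{k-1}$. If $\rho$ denotes its inverse, then $\cJ\mapsto\rho(\vn_\cJ)$ is a bijection from noncrossing tableaux to integer points.
\item We have $\wt(\rho(\vn_\cJ))=|\cJ|$. The integer points of weight one are the $\h_J$ with $J$ not a cyclic interval.
\item The sum $\h_I+\h_J$ lies in $\TX$ if and only if $I$ and $J$ are weakly separated.
\end{enumerate}
\end{theorem}

We need Theorem~\ref{thm:EL} only to translate our results into the language of tableaux. Our first result is \cite[Conjecture 2.21]{EL}.

\begin{theorem}[Weight-Two Classification]\label{thm:two}
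If $I$ and $J$ are noncrossing but not weakly separated, then $\rho(\vn_I+\vn_J)$ is the primitive generator of a ray of $\TX$. Every ray of weight two arises in this way from exactly one pair $\{I,J\}$.
\end{theorem}

\begin{remark}
Noncrossing monomials form a basis of the Pl\"ucker algebra \cite{PPS}. So the number of noncrossing pairs with a given intersection and a given symmetric difference of size $2m$ is the Catalan number ${\rm Cat}_m$. Exactly $m$ of these are weakly separated, and a cyclic interval is weakly separated from every set. The number of rays of weight two is therefore
\[
\sum_{m=3}^{\min(k,n-k)}\frac{n!}{(2m)!\,(k-m)!\,(n-k-m)!}\,({\rm Cat}_m-m).
\]
For $k=3$ and $n=7,8,9$ this gives $14$, $56$ and $168$, in agreement with \cite{EL2}.
\end{remark}

\subsection{The bounded complex}
Let $B(\pi)\subset\R^n/\R\one$ be the bounded complex of the tropical linear space of $\pi$. Its faces are the subdifferentials of $\hat\pi$ at interior points of $\Delta(k,n)$ \cite{Spe,EL}. In particular, its vertices are the gradients of $\hat\pi$ on the maximal cells. We always describe a point $w\in B(\pi)$ by the coordinates
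\begin{equation}\label{eq:c}
c_i=w_{i+1}-w_i+\pi_{C_i}-\pi_{G_i},\qquad i\in[n].
\end{equation}
These do not depend on the representative of $\pi$, and they sum to $\wt(\pi)$.

\begin{proposition}\label{prop:simplex}
Let $\pi\in\TX$ have weight $r$. Then $B(\pi)$ lies in the simplex $\{c\ge0,\ \sum_i c_i=r\}$, and every coordinate $c_i$ vanishes at some vertex of $B(\pi)$. If $\pi$ is an integer point, then the vertices lie in $\Z^n$.
\end{proposition}

The inequalities $c_i\geq0$ already appear in the proof of the diameter bound \cite[Theorem 9.4]{EL}. We need the additional fact that each of them is attained, so that the dilation factor $r$ is optimal for every $\pi$.

We will see that every edge of $B(\pi)$ goes from a vertex $c$ to a vertex $\tilde c=c+\ell(e_i-e_j)$ with $\ell>0$. Call a vertex \emph{squarefree} if it lies in $\{0,1\}^n$.

\begin{definition}
Let $\pi$ be an integer point. The graph $\Gamma(\pi)$ has a node $(c,i)$ for each vertex $c$ of $B(\pi)$ and each $i$ with $c_i=1$. For each edge from $c$ to $\tilde c=c+\ell(e_i-e_j)$ with $\ell>0$, we join
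\begin{itemize}
\item $(c,l)$ to $(\tilde c,l)$, for every $l\ne i,j$ with $c_l=1$;
\item $(c,j)$ to $(\tilde c,i)$, if $c_j=1$ and $c_i=0$.
\end{itemize}
\end{definition}

\begin{example}
For $\pi=-\h_{135}+\h_{235}+\h_{145}+\h_{136}$ in $\Trop_{>0}X(3,6)$, the complex $B(\pi)$ is the triangle with vertices $e_{13},e_{15},e_{35}$. The graph $\Gamma(\pi)$ is a hexagon.
\end{example}

A \emph{lattice isomorphism} of cones is a linear isomorphism that is a bijection on integer points.

\begin{theorem}\label{thm:squarefree}
Let $\pi$ be an integer point of weight $r\geq1$, and suppose that $B(\pi)$ has a squarefree vertex. Then $C(\pi)$ is lattice isomorphic to a subcone of $\R^r_{\ge0}$ defined by conditions of the two forms
\[
t(A)=t(A')\ \text{ with }|A|=|A'|,\qquad t(A)\le t(A')\ \text{ with }|A|<|A'|.
\]
The point $\pi$ goes to $(1,\dots,1)$, and the weight becomes the sum of the coordinates. In particular $\dim C(\pi)\le r$. If $\Gamma(\pi)$ is connected, then $\pi$ is the primitive generator of a ray.
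\end{theorem}

\subsection{Weight three and the integrality hypothesis}

\begin{theorem}[Weight-Three Classification]\label{thm:three}
Let $\pi$ be an integer point of weight three.
\begin{enumerate}
\item The point $\pi$ is the primitive generator of a ray if and only if $B(\pi)$ has a squarefree vertex and $\Gamma(\pi)$ is connected.
\item If $\pi$ lies on no ray, then $2\pi$ is the sum of two non-proportional integer points of weights two and four.
\end{enumerate}
\end{theorem}

Call a nonzero integer point \emph{exceptional} if it lies on no ray and is not a sum of two nonzero integer points of $\TX$. The integrality hypothesis of \cite{EL} asserts that there are no exceptional points.

\begin{theorem}\label{thm:fail}
There are no exceptional points of weight at most two. If $5\le k\le n-5$, there is an exceptional point of weight three.
\end{theorem}

\subsection{Universality}

\begin{theorem}[Universality]\label{thm:universal}
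Fix $k\ge3$.
\begin{enumerate}
\item Let $K$ be a pointed rational polyhedral cone. For all sufficiently large $n$, some cone of $\TX$ is lattice isomorphic to $K$.
\item Let $r\geq1$ be an integer. If $n\ge k+6\log_2r+3$, then $\TX$ has a ray of weight $r$. If $n\geq k+3$, it has a ray of weight $2^{\lfloor(n-k)/3\rfloor-1}$.
\end{enumerate}
\end{theorem}

Take $K$ to be the cone spanned by $(1,0)$ and $(1,2)$. By \eqref{eq:summands}, the point corresponding to $(1,1)$ is exceptional. This gives the following.

\begin{corollary}
The integrality hypothesis fails for every $k\ge3$ and all sufficiently large $n$.
\end{corollary}

\section{Deformations of the bounded complex}\label{sec:deform}

\subsection{Cumulative coordinates}
For $y\in\R^n$, put $y_0=y_n+k$ and $x_i=y_{i-1}-y_i$. Let
\[
Y=\{y\in\R^n: 0\le x_i\le1\text{ for all }i\}.
\]
The map $y\mapsto x$ sends $Y$ onto $\Delta(k,n)$, and its fibres are the lines $y+\R\one$. The interior $Y^\circ$ is closed under coordinatewise maximum. Up to an integer constant, $y_i-y_j$ is the sum of $x$ over the cyclic interval $(i,j]$.

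For $\pi\in\TX$ let $f_\pi(y)=\hat\pi(x)$. We call the maximal domains of linearity of $f_\pi$ \emph{regions}, and their common facets \emph{walls}. Regions correspond to vertices of $B(\pi)$, and walls correspond to edges. On the region of a vertex $w$ we have $\partial f_\pi/\partial y_i=w_{i+1}-w_i$. So the gradient of $f_\pi$ equals the vector $c$ of \eqref{eq:c}, up to a constant vector that is the same for all regions.

By Theorem~\ref{thm:known}, each wall lies in a hyperplane $y_i-y_j\in\Z$. Convexity then gives the \emph{crossing rule}:
\begin{equation}\label{eq:cross}
\text{if }y_i-y_j\text{ increases through such a wall, then }c\text{ changes by }\ell(e_i-e_j)\text{ with }\ell>0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:simplex}]
Fix $i$, and let $y^*\in Y$ lie over $e_{C_i}$. The sum of $x$ over $(j,i]$ is at most $\min(k,|(j,i]|)$, with equality at $e_{C_i}$. Hence $y^*$ maximizes $y_j-y_i$ on $Y$ for all $j$ at once.

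It follows that no wall through $y^*$ has normal $e_j-e_i$. By \eqref{eq:cross}, $\partial f_\pi/\partial y_i$ takes the same value on all regions containing $y^*$. One of these regions contains the segment from $y^*$ to $y^*+e_i$, which lies over the edge from $e_{C_i}$ to $e_{G_i}$. So the common value is $\pi_{G_i}-\pi_{C_i}$, and $c_i=0$ on these regions.

Now move in a straight line from a generic point of any region to $y^*$. All the differences $y_j-y_i$ increase, so $c_i$ weakly decreases by \eqref{eq:cross}. Thus $c_i\ge0$ at every vertex.

Finally, each region contains the preimage of an alcove. For each $i$, this preimage contains two integer points differing by $e_i$. So $f_\pi$ has integer gradients when $\pi$ is an integer vector.
\end{proof}

\subsection{The deformation cone}
A \emph{deformation} of $\pi$ is a map $\delta$ from the vertices of $B(\pi)$ to $\R^n$ such that:
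\begin{enumerate}
\item[(a)] $\delta(c)_i=0$ whenever $c_i=0$;
\item[(b)] for every edge from $c$ to $\tilde c=c+\ell(e_i-e_j)$ with $\ell>0$, we have $\delta(\tilde c)-\delta(c)=\ell'(e_i-e_j)$ for some $\ell'\ge0$.
\end{enumerate}

\begin{lemma}\label{lem:deform}
The cone $C(\pi)$ is linearly isomorphic to the cone of deformations of $\pi$. The point $\pi$ corresponds to the identity map, and integer points correspond to $\Z^n$-valued deformations. If $\pi'$ corresponds to $\delta$, then each $\delta(c)$ is nonnegative and has coordinate sum $\wt(\pi')$.
\end{lemma}

\begin{proof}
Let $\pi'\in C(\pi)$. The region of a vertex $c$ of $B(\pi)$ lies in a single region of $\pi'$. Let $\delta(c)$ be the corresponding vertex of $B(\pi')$, in the coordinates \eqref{eq:c} for $\pi'$. Then $\delta$ depends linearly on $\pi'$ and determines it modulo lineality. It satisfies (b) by convexity. By Proposition~\ref{prop:simplex}, its values are nonnegative with sum $\wt(\pi')$, and are integral if $\pi'$ is. For small $\epsilon>0$ we have $\pi-\epsilon\pi'\in C(\pi)$. Hence $c-\epsilon\delta(c)\ge0$, which gives (a).

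Conversely, let $\delta$ be a deformation, viewed as a vector field that is constant on each region. Its jumps are normal to the walls, so it is the gradient of a continuous function $F$ on the convex set $Y$. This function is convex because all $\ell'\ge0$. By (b), the coordinate sum $r'$ of $\delta(c)$ is constant. So $F-r'y_n$ descends to $\Delta(k,n)$, and it equals $f_{\pi'}$ for some $\pi'\in C(\pi)$.

The deformation attached to $\pi'$ differs from $\delta$ by a constant vector. This vector is zero by (a), since each coordinate vanishes at some vertex of $B(\pi)$. If $\delta$ is integral, then $F-r'y_n$ changes by an integer along each edge of $\Delta(k,n)$ with direction $e_i-e_{i+1}$. These edges connect all the vertices, so $\pi'$ is an integer point.
\end{proof}

\subsection{A positivity test}
We draw an inequality $y_i-y_j\le\gamma$ as the chord $ij$ of an $n$-gon. The inequalities defining $Y$ are the sides.

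\begin{lemma}\label{lem:test}
Let $F$ be a convex piecewise-affine function on $Y$ with $F(y+\tau\one)=F(y)+r\tau$. Suppose that each maximal domain of linearity $R$ is cut out of $Y$ by inequalities $y_i-y_j\le\gamma$ with $\gamma\in\Z$. Suppose also that whenever two crossing chords of $R$ are tight at a point of $R$, they are connected by chords that are tight at that point. Then $F-ry_n=f_\pi$ for some $\pi\in\TX$.

If moreover the gradients of $F$ are integral and each partial derivative has minimum $0$, then $\pi$ is an integer point of weight $r$, and the vertices of $B(\pi)$ are the gradients of $F$.
\end{lemma}

\begin{proof}
The inequalities form a totally unimodular system, so the image $P$ of $R$ in $\Delta(k,n)$ has integer vertices. Along the relative interior of an edge of $P$, the tight chords and sides form a graph on $[n]$ with two components. By hypothesis, no chord of one component crosses a chord of the other. So both components are cyclic intervals. The edge therefore has direction $e_A$ in the coordinates $y$, with $A$ a cyclic interval. In the coordinates $x$ this is a direction $e_i-e_j$. Theorem~\ref{thm:known} now gives the first claim.

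The gradients of $F$ differ from the vertices of $B(\pi)$ by a constant vector. Under the additional assumptions this vector is zero, by Proposition~\ref{prop:simplex}. Integrality follows from Lemma~\ref{lem:deform}.
\end{proof}

\section{Transport along tropical segments}\label{sec:transport}

In this section $\pi$ is an integer point of weight $r$, and $e_U$ is a squarefree vertex of $B(\pi)$. Thus $|U|=r$. For a deformation $\delta$, condition (a) lets us write $\delta(e_U)=\sum_{s\in U}t_se_s$.

\subsection{The transport lemma}

\begin{lemma}\label{lem:transport}
For each vertex $c$ of $B(\pi)$ there is a map $\sigma_c:U\to[n]$ such that every deformation satisfies
\begin{equation}\label{eq:transport}
\delta(c)=\sum_{s\in U}t_s\,e_{\sigma_c(s)}.
\end{equation}
In particular $|\sigma_c^{-1}(i)|=c_i$. If $c_i=1$ and $\sigma_c(s)=i$, then $(c,i)$ and $(e_U,s)$ lie in the same component of $\Gamma(\pi)$.
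\end{lemma}

\begin{proof}
For $c=e_U$ take the inclusion. Otherwise choose interior points $y$ and $y'$ of the regions of $e_U$ and $c$, such that the $n^2$ numbers $y_j-y'_i$ are distinct modulo $\Z$. The path
\[
y(\tau)=\max(y,\ y'+\tau\one),\qquad\tau\in\R,
\]
stays in $Y^\circ$. It starts in the region of $e_U$ and ends in the region of $c$.

Call an index $i$ \emph{active} once $y'_i+\tau>y_i$. If $i$ and $j$ are both active or both inactive, then $y_i(\tau)-y_j(\tau)$ is not an integer. If only $i$ is active, this difference increases, and it is an integer only when $\tau\equiv y_j-y_i'$ modulo $\Z$. So the path crosses walls one at a time. By \eqref{eq:cross}, each crossing changes the current vertex by $\ell(e_i-e_j)$, where $i$ is active, $j$ is inactive, and $\ell$ is a positive integer.

Consequently, inactive coordinates never increase and active coordinates never decrease. At a crossing, the inactive coordinate $j$ is at most its initial value, which is at most $1$. All vertices are nonnegative. Hence $j\in U$, we have $\ell=1$, and coordinate $j$ drops from $1$ to $0$. This happens at most once for each $j$. When it happens, put $\sigma_c(j)=i$. For the remaining $j\in U$, put $\sigma_c(j)=j$.

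Now follow $\delta$ along the path. Before the crossing just described, no edge of the path has involved $j$. So by (b), coordinate $j$ of $\delta$ still equals $t_j$. After the crossing it is $0$, by (a). By (b), the amount $t_j$ is added to coordinate $i$ and nothing else changes. This proves \eqref{eq:transport}. Taking $\delta$ to be the identity gives $|\sigma_c^{-1}(i)|=c_i$.

Finally, suppose that $c_i=1$ and $\sigma_c(s)=i$. If $s=i$, coordinate $s$ equals $1$ along the whole path. Otherwise it equals $1$ until it passes to $i$. At that moment coordinate $i$ goes from $0$ to $1$, and it stays $1$ afterwards, because it cannot decrease and ends at $1$. In both cases every crossing gives an edge of $\Gamma(\pi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:squarefree}}
By Lemmas~\ref{lem:deform} and~\ref{lem:transport}, the map $\delta\mapsto t$ embeds $C(\pi)$ in $\R^U_{\ge0}$, and $\delta$ is integral exactly when $t$ is. It sends $\pi$ to $(1,\dots,1)$ and the weight to $t(U)$.

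Conversely, for any $t\in\R^U$, formula \eqref{eq:transport} defines a map satisfying (a), with constant coordinate sum. On an edge from $c$ to $\tilde c=c+\ell(e_i-e_j)$, condition (b) reads
\begin{equation}\label{eq:conditions}
t(\sigma_c^{-1}(l))=t(\sigma_{\tilde c}^{-1}(l))\quad(l\ne i,j),\qquad
t(\sigma_c^{-1}(i))\le t(\sigma_{\tilde c}^{-1}(i)).
\end{equation}
These have the required form, since $c_l=\tilde c_l$ and $c_i<\tilde c_i$.

By (a) and (b), the function $(c,i)\mapsto\delta(c)_i$ is constant on each component of $\Gamma(\pi)$. If $\Gamma(\pi)$ is connected, all the $t_s$ are therefore equal, and $C(\pi)$ is the ray with primitive generator $\pi$.\qed

\section{Weights two and three}\label{sec:low}

\subsection{The possible cones}
Let $\pi$ be an integer point of weight $r\in\{2,3\}$.

\begin{lemma}\label{lem:majority}
If $B(\pi)$ has no squarefree vertex, then $\pi$ is a sum of integer points of weights $1$ and $r-1$.
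\end{lemma}

\begin{proof}
Each vertex $c$ has a unique index $m(c)$ with $c_{m(c)}\ge2$. Put $\delta(c)=e_{m(c)}$. On an edge from $c$ to $\tilde c=c+\ell(e_i-e_j)$, either $m(c)=m(\tilde c)$, or else $m(c)=j$ and $m(\tilde c)=i$. So $\delta$ is a deformation with $\ell'\in\{0,1\}$. Since $\ell\ge1$, the map $c\mapsto c-\delta(c)$ is a deformation too. Apply Lemma~\ref{lem:deform}.
\end{proof}

If $e_U$ is a squarefree vertex, write $s\sim s'$ when $(e_U,s)$ and $(e_U,s')$ lie in the same component of $\Gamma(\pi)$. By Lemma~\ref{lem:transport}, the equivalence classes in $U$ are in bijection with the components.

\begin{lemma}\label{lem:cones}
Suppose that $e_U$ is a squarefree vertex. If $r=2$, then $C(\pi)$ consists of the $t\in\R^U_{\ge0}$ that are constant on equivalence classes. If $r=3$, it consists of those among them that satisfy a certain subset of the three triangle inequalities $t_s\le t(U\setminus\{s\})$.
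\end{lemma}

\begin{proof}
We saw above that every $t\in C(\pi)$ is constant on classes. We check that this implies all the equations in \eqref{eq:conditions}.

If $c_l=0$, the equation is trivial. If $c_l=1$, it reads $t_s=t_{s'}$, where $\sigma_c(s)=\sigma_{\tilde c}(s')=l$. Then $s\sim s'$ by Lemma~\ref{lem:transport}, because $(c,l)$ is joined to $(\tilde c,l)$.

If $c_l\geq2$, then $r=3$, $c_l=2$, $c_j=1$ and $c_i=0$. After passing to complements in $U$, the equation reads $t_s=t_{s'}$, where $\sigma_c(s)=j$ and $\sigma_{\tilde c}(s')=i$. Again $s\sim s'$, because $(c,j)$ is joined to $(\tilde c,i)$.

An inequality $t(A)\le t(A')$ with $A\subset A'$ follows from $t\ge0$. The only other possibility with $|A|<|A'|$ is that $r=3$, $|A|=1$ and $A'=U\setminus A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Let $\pi$ be an integer point of weight two. We claim that
\begin{equation}\label{eq:dichotomy}
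\pi\text{ is the primitive generator of a ray, or a sum of two integer points of weight one.}
\end{equation}
If there is no squarefree vertex, use Lemma~\ref{lem:majority}. Otherwise, by Lemma~\ref{lem:cones}, the cone $C(\pi)$ is either the diagonal of $\R^2_{\ge0}$ or all of $\R^2_{\ge0}$. In the second case $\pi=(1,0)+(0,1)$. This proves the claim.

The rest follows \cite[Proposition 7.5]{EL}. Let $I,J$ be noncrossing but not weakly separated, and put $\pi=\rho(\vn_I+\vn_J)$. Suppose that $\pi=\h_K+\h_L$ with $K,L$ not cyclic intervals. By Theorem~\ref{thm:EL}(3), $K$ and $L$ are weakly separated, hence noncrossing. Applying $\Psi$ gives $\vn_I+\vn_J=\vn_K+\vn_L$. So $\{I,J\}=\{K,L\}$ by Theorem~\ref{thm:EL}(1), which is a contradiction. By \eqref{eq:dichotomy}, $\pi$ is the primitive generator of a ray.

Conversely, the primitive generator of a ray of weight two equals $\rho(\vn_I+\vn_J)$ for a unique tableau $\{I,J\}$. If $I$ and $J$ were weakly separated, it would equal $\h_I+\h_J$. By \eqref{eq:summands}, the primitive generator of a ray is never a sum of two nonzero integer points.\qed

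\subsection{Proof of Theorem~\ref{thm:three}}
If there is no squarefree vertex, then $\pi=\pi'+\pi''$ with weights one and two, by Lemma~\ref{lem:majority}. So $\pi$ is not the primitive generator of a ray. If $\pi'$ and $\pi''$ are proportional, then $\pi=3\pi'$ lies on a ray, by Theorem~\ref{thm:squarefree} for $r=1$. Otherwise $2\pi=2\pi'+2\pi''$ is the decomposition required in (2).

Now suppose that there is a squarefree vertex. The inequalities in Lemma~\ref{lem:cones} are strict at $(1,1,1)$. So $\dim C(\pi)$ equals the number of components of $\Gamma(\pi)$, which proves (1). If there is more than one class, order $U$ so that its third element forms a class by itself. Then $(1,1,0)$ and $(1,1,2)$ lie in $C(\pi)$, and their sum is $2\pi$.\qed

\subsection{Proof of Theorem~\ref{thm:fail}}
A point of weight zero is zero, by Proposition~\ref{prop:simplex}. Integer points of weight one lie on rays, by Theorem~\ref{thm:squarefree}. Weight two is covered by \eqref{eq:dichotomy}. Now let $5\le k\le n-5$.

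\medskip
\noindent\emph{Step 1: The construction.}
Define five shifted coordinates on $Y$:
\[
u=y_n+k,\quad v=y_{n-8}+k-4,\quad p=y_{n-5}+k-3,\quad a=y_{n-4}+k-1,\quad s=y_{n-3}+k-2.
\]
We use the same letters for their indices, which appear on the $n$-gon in the cyclic order $u,v,p,a,s$. We have
\begin{gather*}
u-v=x_1+\dots+x_{n-8}-(k-4),\qquad v-p=x_{n-7}+x_{n-6}+x_{n-5}-1,\\
p-a=x_{n-4}-2,\qquad a-s=x_{n-3}+1,\qquad s-u=x_{n-2}+x_{n-1}+x_n-2.
\end{gather*}
Hence $a\ge p+1$ and $a\ge s+1$ on $Y$. Moreover, the values
\begin{equation}\label{eq:segment}
(u,v,p,a,s)=(\tau,\tau,0,\tfrac32,0),\qquad0\le\tau\le\tfrac32,
\end{equation}
are all attained in $Y^\circ$. With $M=\max(u,v)$ and $\mu=\min(u,v)$, put
\[
F_{\alpha,\beta}=\alpha\max(a,\mu)+\beta\max(2M-1,\ M+p,\ M+s,\ p+s).
\]
The set $Y$ is covered by the five domains in the table below, together with the four domains $R_1',\dots,R_4'$ obtained by exchanging $u$ and $v$.
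\[
\begin{array}{c|l|l}
&\text{inequalities}&F_{\alpha,\beta}\\\hline
R_0&u\le p,\ \ v\le p,\ \ u\le s,\ \ v\le s&\alpha a+\beta(p+s)\\
R_1&v\le u,\ \ s\le p,\ \ s\le u\le p+1&\alpha a+\beta(u+p)\\
R_2&v\le u,\ \ p\le s,\ \ p\le u\le s+1&\alpha a+\beta(u+s)\\
R_3&v\le u,\ \ p+1\le u,\ \ s+1\le u,\ \ v\le a&\alpha a+\beta(2u-1)\\
R_4&a\le v\le u&\alpha v+\beta(2u-1)
\end{array}
\]
On each side of the hyperplane $u=v$, the function $F_{\alpha,\beta}$ is convex if $\alpha,\beta\ge0$. Across this hyperplane, the gradient jumps by $e_u-e_v$ times $0$, $\beta$, $\beta$, $2\beta$ and $2\beta-\alpha$ in the five rows. So $F_{\alpha,\beta}$ is convex when $0\le\alpha\le2\beta$.

\medskip
\noindent\emph{Step 2: Positivity.}
We apply Lemma~\ref{lem:test} to $F_{1,1}$. There are only three pairs of crossing chords.
\begin{itemize}
\item In $R_0$, the chords $up$ and $vs$ cross. If both are tight, then $u\le s=v\le p=u$, so $us$ is tight.
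\item In $R_3$, the chords $up$ and $va$ cross. If both are tight, then $a=v\le u=p+1\le a$, so $uv$ is tight.
\item In $R_3'$, the chords $vs$ and $ua$ cross. If both are tight, then $a=u\le v=s+1\le a$, so $uv$ is tight.
\end{itemize}
By \eqref{eq:segment}, all nine domains have nonempty interior. So each partial derivative has minimum $0$, and $F_{1,1}$ defines an integer point $\pi\in\TX$ of weight three.

\medskip
\noindent\emph{Step 3: The cone.}
The region $R_0$ gives the squarefree vertex $e_a+e_p+e_s$. Near $\tau=0$ in \eqref{eq:segment}, the regions $R_0,R_1,R_2$ share walls pairwise. By (a) and (b), a deformation takes the values
\[
t_ae_a+t_se_u+t_pe_p\ \text{ on }R_1,\qquad t_ae_a+t_pe_u+t_se_s\ \text{ on }R_2.
\]
The wall between $R_1$ and $R_2$ has normal $e_p-e_s$, so $t_p=t_s$.

For $0\le\alpha\le2\beta$, the gradient of $F_{\alpha,\beta}$ is a deformation with $(t_a,t_p,t_s)=(\alpha,\beta,\beta)$. By \eqref{eq:transport} and linearity, every deformation is the gradient of some $F_{\alpha,\beta}$ with $\alpha,\beta\geq 0$. Near $\tau=\frac32$, the regions $R_4$ and $R_4'$ share a wall, on which $\ell'=2\beta-\alpha$. Therefore
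\[
C(\pi)\cong\{(\alpha,\beta):0\le\alpha\le2\beta\},
\]
with lattice $\Z^2$, weight $\alpha+2\beta$, and $\pi=(1,1)$. This cone is two-dimensional and has no integer point of weight one. By \eqref{eq:summands}, $\pi$ is exceptional.\qed

\begin{example}
For $(k,n)=(5,10)$, expanding $F_{1,1}$ as a signed sum of maxima of shifted coordinates gives
\[
\pi=\h_{2,5,8,9,10}+\h_{2,6,7,9,10}-\h_{2,5,7,9,10}+\h_{2,4,5,7,10}+\h_{3,4,5,6,10}+\h_{1,2,4,5,6}-\h_{2,4,5,6,10}.
\]
The noncrossing tableau of $\pi$ has columns $\{1,2,4,5,6\}$, $\{2,6,8,9,10\}$ and $\{3,4,5,7,10\}$.
\end{example}

\section{Universality}\label{sec:universal}

Let $S$ be a finite set of nonnegative integers that contains $0$ and at least one other element. Let $K_S$ be the cone of maps $\phi:S\to\R$ with $\phi(0)=0$ such that, for all $s,s',s''\in S$,
\begin{equation}\label{eq:KS}
s+s'\ge s''\ \Rightarrow\ \phi(s)+\phi(s')\ge\phi(s''),\qquad
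s+s'\le s''\ \Rightarrow\ \phi(s)+\phi(s')\le\phi(s'').
\end{equation}
Its integer points are the $\Z$-valued maps. Taking $s'=0$ shows that every $\phi\in K_S$ is nondecreasing. We first show that the cones $K_S$ are universal, and then realize them in $\TX$.

\subsection{Additive sets}

\begin{proposition}\label{prop:additive}
Every nonzero pointed rational polyhedral cone $K$ is lattice isomorphic to some $K_S$.
\end{proposition}

\begin{proof}
We may assume that $K$ is full-dimensional in $\R^d$. Let $\mathcal M$ be the monoid of integer linear forms that are nonnegative on $K$. It generates the dual lattice, and it is finitely presented by the theorems of Gordan and R\'edei. Choose $u\in\mathcal M$ so that the finite set
\[
\Xi=\{\xi\in\mathcal M:0\le\xi\le u\text{ on }K\}
\]
contains the generators, and the value of every relation, of a finite presentation.

Suppose that $\theta:\Xi\to\R$ satisfies $\theta(\xi+\xi')=\theta(\xi)+\theta(\xi')$ whenever $\xi+\xi'\in\Xi$. Since $\Xi$ is closed under taking summands, $\theta$ extends to a homomorphism on $\mathcal M$. So $\theta$ is evaluation at a unique point $z\in\R^d$. We have $z\in K$ if $\theta\ge0$, and $z\in\Z^d$ if $\theta$ is integral.

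Choose an integer point $v$ in the interior of $K$ at which no nonzero element of $\Xi+\Xi-\Xi$ vanishes. Put $N=6u(v)+2$, and let $\Lambda$ consist of
\[
\text{the \emph{small} forms }\lambda_\xi=3\xi(v)u+\xi\quad(\xi\in\Xi),\qquad
\text{the \emph{large} forms }ju\quad(j\in\Z,\ N\le j\le3N).
\]
We claim that for all $\lambda,\lambda',\lambda''\in\Lambda$, the form $\lambda+\lambda'-\lambda''$ is nonnegative on $K$ or nonpositive on $K$.
\begin{itemize}
\item If all three are small, the form is $3\zeta(v)u+\zeta$ with $\zeta\in\Xi+\Xi-\Xi$. Here $-u\le\zeta\le2u$ on $K$, and either $\zeta=0$ or $|\zeta(v)|\ge1$.
\item If exactly two are small, the large one determines the sign, since $0\leq\lambda_\xi\le Nu/2$ on $K$.
\item If at most one is small, the form is $ju\pm\xi$ with $j\in\Z$ and $0\le\xi\le u$ on $K$.
\end{itemize}
This proves the claim. In particular, such a form vanishes at $v$ only if it is zero. So evaluation at $v$ is a bijection from $\Lambda$ to a set $S$ of nonnegative integers containing $0$. We identify $\Lambda$ with $S$. By the claim, each $z\in K$ gives an element $\phi_z\in K_S$, defined by $\phi_z(\lambda)=\lambda(z)$.

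Conversely, let $\phi\in K_S$ and put $p_j=\phi(ju)$. For $N\le j<2N$ we have $p_{j+1}+p_N=p_{j+N+1}=p_j+p_{N+1}$, and also $p_{2N}=2p_N$. Hence $p_j=jq$ for $N\le j\le 2N$, where $q=p_{N+1}-p_N$. The relation $p_{j+N}=p_j+p_N$ extends this to all $j\le3N$.

Put $\theta(\xi)=\phi(\lambda_\xi)-3\xi(v)q$. This map is additive because $\lambda_\xi$ is linear in $\xi$, so it is evaluation at a point $z$. The identity
\[
\lambda_\xi+Nu-(N+3\xi(v))u=\xi
\]
and \eqref{eq:KS} give $\theta(\xi)\ge0$, so $z\in K$. The identity $\lambda_u+Nu=(N+3u(v)+1)u$ gives $u(z)=\theta(u)=q$. It follows that $\phi=\phi_z$. This construction recovers $z$ from $\phi_z$, and both directions preserve integrality.
\end{proof}

\subsection{Lines in a triangle}

\begin{proposition}\label{prop:realize}
Let $S$ have $m$ nonzero elements and largest element $r$. If $k\ge3$ and $n\ge3m+k$, then there is an integer point $\pi\in\TX$ of weight $r$ such that $C(\pi)$ is lattice isomorphic to $K_S$, with $\pi$ corresponding to the inclusion $S\to\R$.
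\end{proposition}

\begin{proof}
\emph{Step 1: The construction.}
Let $\cT=\{z\in\R^3_{\ge0}:z_1+z_2+z_3=r\}$. Subdivide this triangle into polygons by the three families of lines
\[
z_1=s,\qquad z_2=s,\qquad z_3=r-s\qquad(s\in S).
\]
Each family cuts $\cT$ into $m$ strips. Label the strips of family $b$, in order of increasing $z_b$, by the elements of the block $A_b$, where
\[
A_1=[1,m],\qquad A_2=[m+2,2m+1],\qquad A_3=[2m+3,3m+2].
\]
For $i\in A_b$, let $g_i>0$ be the width of strip $i$ in the coordinate $z_b$, and put $\eta_i=y_i+b$. Define
\[
F(y)=\max_{c\in Q}\sum_ic_i\eta_i,\qquad Q=\Bigl\{c:0\le c_i\le g_i,\ \sum_ic_i=r\Bigr\},
\]
where $c$ is supported on $A_1\cup A_2\cup A_3$.

A point $c\in Q$ is optimal exactly when
\begin{equation}\label{eq:optimal}
\eta_i\ge\eta_j\quad\text{whenever }c_i>0\text{ and }c_j<g_j.
\end{equation}
If two crossing chords $ij$ and $i'j'$ of this system are tight, then $\eta_i\ge\eta_{j'}=\eta_{i'}\ge\eta_j=\eta_i$. So the chord $ij'$ is tight as well. By Lemma~\ref{lem:test}, $F$ defines a point $\pi\in\TX$.

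\medskip
\noindent\emph{Step 2: The bounded complex.}
For $z\in\cT$, let $c(z)\in Q$ be obtained by filling each block $A_b$ from the left, up to the capacities $g_i$, with total amount $z_b$. On $Y^\circ$ the numbers $\eta_i$ strictly decrease along each block, so every optimal point there has the form $c(z)$. A vertex of $Q$ has at most one coordinate strictly between its bounds. Hence every gradient of $F$ is $c(z)$ for some vertex $z$ of the subdivision of $\cT$.

Conversely, let $P$ be a polygon of the subdivision, lying in the strips $i\in A_1$, $j\in A_2$ and $l\in A_3$. The equations $\eta_i=\eta_j=\eta_l$ say that $x$ has sums $1$, $1$ and $k-2$ on the cyclic intervals $(i,j]$, $(j,l]$ and $(l,i]$. These intervals have at least $2$, $2$ and $k-1$ elements. So the equations have a solution in $Y^\circ$, and the set of optimal points there is $c(P)$. The map $z\mapsto c(z)$ is affine and injective on $P$. Thus the gradients of $F$ are exactly the vectors $c(z)$ with $z$ a vertex.

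These vectors are integral, and each coordinate vanishes at a corner of $\cT$. By Lemma~\ref{lem:test}, $\pi$ is an integer point of weight $r$, and the $c(z)$ are the vertices of $B(\pi)$. Each $c(P)$ is a face of $B(\pi)$. So each edge of the subdivision gives an edge of $B(\pi)$.

\medskip
\noindent\emph{Step 3: From $K_S$ to deformations.}
Given $\phi\in K_S$, move the lines to
\[
z_1=\phi(s),\qquad z_2=\phi(s),\qquad z_3=\phi(r)-\phi(s)
\]
in the plane $z_1+z_2+z_3=\phi(r)$. This gives new capacities $g^\phi_i\ge0$ and a new convex function $F_\phi$, defined like $F$. By \eqref{eq:KS}, the lines through a vertex $z$ still meet in a point $z^\phi$. Moreover, $z^\phi$ lies weakly on the same side of each moved line as $z$ did of the original line.

Let $\delta_\phi(c(z))$ be the filling from the left with totals $z^\phi$ and capacities $g^\phi$. It vanishes wherever $c(z)$ does, and it is at capacity wherever $c(z)$ is. By \eqref{eq:optimal}, it is optimal for $F_\phi$ on the whole region of $c(z)$. So $\delta_\phi$ is the gradient of a convex function and satisfies (a); hence it is a deformation. It depends linearly on $\phi$, and its block sums recover $\phi$. It is integral exactly when $\phi$ is.

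\medskip
\noindent\emph{Step 4: From deformations to $K_S$.}
Let $\delta$ be a deformation. For a vertex $z$, let $z'\in\R^3$ be the vector of block sums of $\delta(c(z))$. Its coordinate sum $r'$ does not depend on $z$. By (b), along each edge of the subdivision, $z'$ changes by a nonnegative multiple of the change in $z$. So $z'_b$ takes a constant value $\psi_b(h)$ on the vertices of each line $z_b=h$ of the arrangement. From any other vertex we can reach this line along edges on which $z_b$ is strictly monotone. Therefore
\begin{equation}\label{eq:sides}
z_b\le h\ \Rightarrow\ z'_b\le\psi_b(h),\qquad z_b\ge h\ \Rightarrow\ z'_b\ge\psi_b(h).
\end{equation}
By (a), $\psi_b(0)=0$. The vertices $(s,0,r-s)$ and $(0,s,r-s)$ then show that
\[
\psi_1(s)=\psi_2(s)=r'-\psi_3(r-s).
\]
Call this number $\phi(s)$. We have $\phi(0)=0$ and $\phi(r)=r'$, and $\phi$ is nondecreasing by \eqref{eq:sides}.

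We verify \eqref{eq:KS}. If $s''<s$, it follows because $\phi$ is nondecreasing and nonnegative. Otherwise $z=(s,\,s''-s,\,r-s'')$ is a vertex, with $z'_2=\phi(s'')-\phi(s)$. Applying \eqref{eq:sides} to the line $z_2=s'$ gives \eqref{eq:KS}. So $\phi\in K_S$.

The deformations $\delta$ and $\delta_\phi$ have the same block sums at every vertex. Hence they have the same $\ell'$ on every edge of the subdivision, and so they differ by a constant vector. This vector is zero by (a). Lemma~\ref{lem:deform} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}
Part (1) is trivial for $K=0$. Otherwise it follows from Propositions~\ref{prop:additive} and~\ref{prop:realize}.

For part (2), let $1=s_1<\dots<s_m=r$ be an addition chain, so that each term after the first is a sum of two earlier terms, possibly equal. Put $S=\{0,s_1,\dots,s_m\}$. By \eqref{eq:KS}, every $\phi\in K_S$ satisfies $\phi(s)=s\phi(1)$ with $\phi(1)\geq0$. So $K_S$ is a ray, and its primitive generator is the inclusion. By Proposition~\ref{prop:realize}, $\TX$ has a ray of weight $r$ whenever $n\ge3m+k$. The binary expansion of $r$ gives a chain with $m\le2\log_2r+1$. The chain $1,2,4,\dots,2^{m-1}$ with $m=\lfloor(n-k)/3\rfloor$ gives the last assertion.\qed

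\end{document}
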